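\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[T1]{fontenc}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{introexample}[introtheorem]{Example}
\newtheorem{introdefinition}[introtheorem]{Definition}
\theoremstyle{plain}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{nd}[theorem]{Notations/Definitions}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\Lie}{Lie}
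\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\A}{\mathbf{A}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\red}{\mathrm{red}}

\begin{document}

\title{Linear algebraic groups whose adelic points determine the adele ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R56, 17B45, 20C08, 20G35}
\keywords{algebraic groups, adeles, centroid, Hecke algebras, arithmetic equivalence}

\begin{abstract}
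We attach an \'etale algebra $E(G)$ to every linear algebraic group $G$ over $\Q$, and prove that for every number field $K$, the abstract group $G(\A_{K,f})$ determines the ring $E(G)\otimes\A_{K,f}$. It follows that $G(\A_{K,f})\cong G(\A_{L,f})$ implies $\A_K\cong\A_L$ whenever $E(G)$ maps to all non-archimedean completions of $K$ and $L$. This extends a theorem of Cornelissen and Karemaker from their split ``fertile'' groups to a class that includes anisotropic and unipotent groups.

Our condition is necessary and sufficient, for every $G$, if adelic groups are compared through their open subgroups. For isomorphisms of the whole groups it is necessary and sufficient when $G$ is, for instance, connected and split, unipotent, adjoint or simply connected, but no condition on the Lie algebra can be so for all $G$. Finally, $G$ detects the adele rings of all number fields containing some fixed one if and only if its identity component is not commutative.
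\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a linear algebraic group over $\Q$, not necessarily connected. How much of a number field $K$ can be read off from the group $G(\A_{K,f})$ of points over the finite adeles? Cornelissen and Karemaker \cite{CK} proved that a topological isomorphism $G(\A_{K,f})\cong G(\A_{L,f})$ forces an isomorphism of adele rings $\A_K\cong\A_L$ if $G$ is \emph{fertile} for $K$ and $L$. This means that over both fields, $G$ has a split Borel group whose torus acts non-trivially on the abelianised unipotent part. They remark that continuity is not needed. They ask whether the splitting hypothesis can be dropped, and exactly which groups have this property (\cite{CK}, Section 7, Questions 4 and 1). We start with an obstruction that has nothing to do with commutativity.

\begin{introexample}\label{exres}
Let $G=\Res_{\Q(i)/\Q}\GL(2)$, $K=\Q(\sqrt2)$ and $L=\Q(\sqrt{-2})$. Both $G(\A_{K,f})$ and $G(\A_{L,f})$ are isomorphic to $\GL(2,\A_{\Q(\zeta_8),f})$, but $K$ and $L$ do not even have the same zeta function. So the splitting hypothesis cannot simply be deleted.
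\end{introexample}

The following condition excludes, place by place, exactly those Lie algebras that are products of abelian ones and of proper restrictions of scalars (Proposition \ref{Eprop}).

\begin{introdefinition}\label{defarable}
The \emph{centroid} $\Cent(\fg)$ of a Lie algebra $\fg$ consists of the linear maps $\theta\colon\fg\to\fg$ with $\theta[x,y]=[\theta x,y]$ for all $x,y$. Its image $C(\fg)$ in $\End([\fg,\fg])$ is commutative. Let $E(\fg)$ be the quotient of $C(\fg)$ by its nilradical, and put $E(G)=E(\Lie G)$. We call $G$ \emph{arable} for a number field $K$ if there is a (unital) ring homomorphism $E(G)\to K_\p$ for every finite place $\p$ of $K$.
\end{introdefinition}

The \'etale $\Q$-algebra $E(G)$ is computed by linear algebra, and it is zero precisely when the identity component $G^0$ is commutative. A group that is fertile for $K$ is arable for $K$ (Proposition \ref{fertile}). Many further groups are arable for \emph{every} number field: all absolutely almost simple groups, unit groups of non-commutative central simple $\Q$-algebras, Heisenberg groups, and unitriangular groups of size at least $3$. The last two kinds are not fertile for any field.

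Write $\cH_G(K)$ for the Hecke algebra, that is, the convolution algebra of locally constant compactly supported real functions on $G(\A_{K,f})$. Our first result is the following.

\begin{introtheorem}\label{main}
Let $G$ be a linear algebraic group over $\Q$ that is arable for the number fields $K$ and $L$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\A_K\cong\A_L$ as topological rings;
\item[(ii)] $G(\A_{K,f})\cong G(\A_{L,f})$ as topological groups;
\item[(iii)] $G(\A_{K,f})\cong G(\A_{L,f})$ as abstract groups;
\item[(iv)] $G(\A_{K,f})$ and $G(\A_{L,f})$ have topologically isomorphic open subgroups;
\item[(v)] there is an algebra isomorphism $\cH_G(K)\cong\cH_G(L)$ preserving the $L^1$-norm.
\end{enumerate}
If one of the fields is Galois over $\Q$, they are also equivalent to $K\cong L$.
\end{introtheorem}

Our second result is a converse. Call $G$ \emph{rigid over} a number field $F$ if (ii) implies (i) for all number fields $K,L\supseteq F$.

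\begin{introtheorem}\label{sharp}
For a linear algebraic group $G$ over $\Q$ and a number field $F$, the following are equivalent:
\begin{enumerate}
\item[(a)] $G$ is arable for $F$;
\item[(b)] for all number fields $K,L\supseteq F$, if $G(\A_{K,f})$ and $G(\A_{L,f})$ have topologically isomorphic open subgroups, then $\A_K\cong\A_L$;
\item[(c)] every linear algebraic group over $\Q$ with the same Lie algebra as $G$ is rigid over $F$.
\end{enumerate}
Suppose that $G_F$ is connected with a split maximal torus, or that it is a direct product of a commutative group, a simply connected semisimple group and a connected group with unipotent centre (trivial factors and trivial centre being allowed). Then these are also equivalent to:
\begin{enumerate}
\item[(d)] $G$ is rigid over $F$.
\end{enumerate}
\end{introtheorem}

In \cite{CK}, the fields have to be large enough to split $G$. If one likewise allows a lower bound on the fields, there is a classification without any assumption on $G$.

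\begin{introtheorem}\label{dichotomy}
A linear algebraic group $G$ over $\Q$ is rigid over some number field if and only if $G^0$ is not commutative. In that case it is rigid over every field factor of $E(G)$.
\end{introtheorem}

One might expect (a) and (d) to be equivalent for every group. This is false: in Section \ref{isog} we give two isogenous connected groups of which exactly one is rigid over $\Q$. We do not decide rigidity over a prescribed field for the non-arable groups outside the classes in Theorem \ref{sharp}.

The positive results come from a reconstruction theorem that holds for all groups.

\begin{introtheorem}\label{recon}
Let $G,G'$ be linear algebraic groups over $\Q$ and let $K,L$ be number fields. If $G(\A_{K,f})$ and $G'(\A_{L,f})$ are isomorphic as abstract groups, or have topologically isomorphic open subgroups, then
\[
E(G)\otimes K\otimes\Q_p\cong E(G')\otimes L\otimes\Q_p
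\]
as $\Q_p$-algebras, for every prime $p$. Hence $E(G)\otimes\A_{K,f}\cong E(G')\otimes\A_{L,f}$.
\end{introtheorem}

Apart from \cite{CK}, the closest earlier work concerns simple groups. For absolutely almost simple groups, the adele ring is recovered from compact open subgroups or profinite completions in the study of profinite rigidity; see Aka \cite{Aka}, Kammeyer and Kionke \cite{KK}, and Baumann and Kammeyer \cite{BK}. Segal and Tent \cite{ST} proved that an adele ring is bi-interpretable with the Chevalley groups over it. Over fields, abstract homomorphisms of isotropic simple groups were described by Borel and Tits \cite{BT}, whose theorem we use. The centroid is classical (see \cite{BN}), and indecomposable factors of Lie algebras under restriction of scalars were studied by Der\'e \cite{Dere}.

The main difficulty in Theorem \ref{recon} is that an abstract isomorphism cannot be differentiated. Following \cite{CK}, we use divisibility to locate unipotent elements, and we look for the adeles in a ring of endomorphisms. Our ring is Myasnikov's ring of scalars \cite{Mya}, formed for the action of the group on its unipotent radical. It is commutative, so the two $p$-adic structures coming from $G$ and $G'$ commute. This is enough to differentiate along rational curves, and so to recover $E(G)$. Theorem \ref{main} then follows by cancellation in a Burnside ring. For the converse results we construct number fields that differ at a single place.

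\medskip

Section \ref{fields} contains the number theory and Section \ref{setup} the Lie theory. We prove Theorem \ref{recon} in Section \ref{secrecon}, Theorem \ref{main} in Section \ref{secmain}, and Theorems \ref{sharp} and \ref{dichotomy} in Section \ref{secsharp}. Section \ref{isog} treats the isogeny, and we close with the questions that remain.

\section{\'Etale algebras and number fields}\label{fields}

In this section, we prove a cancellation law for \'etale algebras, and we build the number fields used in the counterexamples.

\subsection*{Local isomorphism and cancellation}

\begin{nd}\label{not}
A \emph{$p$-adic field} is a finite extension of $\Q_p$. Two number fields satisfy $\A_K\cong\A_L$ if and only if $K\otimes\Q_p\cong L\otimes\Q_p$ for all primes $p$; if one of them is Galois over $\Q$, this implies $K\cong L$ (\cite{Klingen}, III.1 and VI.2).

An \'etale algebra $A$ over a field $k$ of characteristic zero corresponds to the Galois set $\Hom_k(A,\bar k)$. For a finite group $D$, Burnside's table of marks $(|(D/J')^J|)_{J,J'}$, indexed by conjugacy classes of subgroups, is triangular with non-zero diagonal, so it is invertible over $\Q$. Hence a finite $D$-set $X$ is determined by the numbers $|X^J|$, and $A$ is determined by the numbers $|\Hom_k(A,M)|$ for finite extensions $M/k$.
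\end{nd}

\begin{lemma}\label{autocont}
If there is a ring homomorphism from a $p$-adic field $M$ to a $q$-adic field $M'$, then $p=q$ and the homomorphism is continuous, hence $\Q_p$-linear.
\end{lemma}

\begin{proof}
This is well known. A non-zero element is a unit of the valuation ring if and only if it has an $n$-th root for infinitely many $n$. So units go to units, and therefore $q=p$. Since the units generate $\cO_M$ additively, $p^n\cO_M$ is mapped into $p^n\cO_{M'}$ for all $n$.
\end{proof}

\begin{lemma}\label{cancel}
Let $E,A,B$ be \'etale $k$-algebras with $E\otimes A\cong E\otimes B$. If $E$ admits a $k$-algebra homomorphism to every field factor of $A$ and of $B$, then $A\cong B$.
\end{lemma}

\begin{proof}
For every finite extension $M/k$ we have
\[
|\Hom_k(E,M)|\,|\Hom_k(A,M)|=|\Hom_k(E,M)|\,|\Hom_k(B,M)|.
\]
If $E$ maps to $M$, we may cancel. If it does not, then neither $A$ nor $B$ maps to $M$. In both cases $|\Hom_k(A,M)|=|\Hom_k(B,M)|$.
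\end{proof}

\subsection*{Number fields that differ at one place}

The next lemma is a variant of known constructions of Gassmann triples in symmetric groups; compare Beaulieu's construction in \cite{Webster}, and \cite{Suth}, Corollary 2.5.

\begin{lemma}\label{triple}
Let $D$ be a non-trivial finite group. There are an integer $n$ and embeddings $\rho_1,\rho_2\colon D\to\Sym_n$, with images $D_1,D_2$, such that the sets $X_i=\Sym_n/D_i$ satisfy:
\begin{enumerate}
\item[(i)] $|X_1^J|=|X_2^J|$ for every subgroup $J\le\Sym_n$ that is not isomorphic to $D$;
\item[(ii)] $D_j$ has a fixed point on $X_i$ if and only if $i=j$.
\end{enumerate}
\end{lemma}

\begin{proof}
By invertibility of the table of marks, there are two finite $D$-sets on which every proper subgroup has equally many fixed points, while $D$ does not. They have the same size. Add a regular orbit to both, and let $\rho_1,\rho_2$ be the resulting faithful actions. The groups $D_1,D_2$ have the same order and are not conjugate, which gives (ii). For (i), note that
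\[
|D|\,|X_i^J|=|\{g\in\Sym_n: g^{-1}Jg\subseteq D_i\}|=\sum_{f\colon J\hookrightarrow D}|\{g: g^{-1}xg=\rho_if(x)\text{ for all }x\in J\}|.
\]
If $J\not\cong D$, every embedding $f$ has proper image. Then $\rho_1f$ and $\rho_2f$ are conjugate, so the sums for $i=1,2$ agree term by term.
\end{proof}

A group is \emph{metacyclic} if it has a cyclic normal subgroup with cyclic quotient. This property passes to subgroups and quotients.

\begin{proposition}\label{global}
In Lemma \ref{triple}, suppose that $D$ is not metacyclic. Let $v$ be a finite place of a number field $F$, let $k_1,\dots,k_r$ be finite extensions of $F_v$, and let $\varphi_j\colon\Gal(\bar k_j/k_j)\to\Sym_n$ be continuous homomorphisms. Let $A_i^{(j)}$ be the \'etale $k_j$-algebra given by the action on $X_i$ through $\varphi_j$. Then there are number fields $K_1,K_2\supseteq F$ with
\[
K_i\otimes_FF_v\cong\prod_{j=1}^rA_i^{(j)},\qquad K_1\otimes_FF_w\cong K_2\otimes_FF_w\quad\text{for all places }w\ne v.
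\]
\end{proposition}

\begin{proof}
By weak approximation for polynomials and Krasner's lemma, \'etale algebras of a common degree at finitely many finite places of a number field are the completions of a global \'etale algebra. The latter is a field if we prescribe a field at one extra place.

First choose a field $F'\supseteq F$ with $F'\otimes_FF_v\cong\prod k_j$. Next choose a homomorphism $\varphi\colon\Gal(\bar\Q/F')\to\Sym_n$ with the following local behaviour, up to conjugacy. Above $v$ it is given by the $\varphi_j$. It is trivial at all other places dividing $n!$. For each conjugacy class of $\Sym_n$, it is unramified with Frobenius in that class at some further place. The image of $\varphi$ meets every conjugacy class, so $\varphi$ is onto. Hence the $F'$-algebra $K_i$ defined by $X_i$ is a field, and it has the required completions above $v$.

At a place of $F'$ not above $v$, the map $\varphi$ is at most tamely ramified, or the place is archimedean. So the image $J$ of the decomposition group is metacyclic, and has no subgroup isomorphic to $D$. By Lemma \ref{triple}(i), $X_1\cong X_2$ as $J$-sets.
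\end{proof}

\section{Set-up from Lie algebras and the notion of arability}\label{setup}

In this section, we establish the basic properties of $E(G)$ and express it in terms of the action of $G$ on its unipotent radical. Throughout, $k$ is a field of characteristic zero, Lie algebras are finite-dimensional, and $C_\red$ denotes the quotient of a commutative ring $C$ by its nilradical.

\subsection*{The algebra $E(\fg)$}

For $\theta,\eta\in\Cent(\fg)$, both $\theta\eta[x,y]$ and $\eta\theta[x,y]$ equal $[\theta x,\eta y]$. So $C(\fg)$ is indeed commutative.

\begin{proposition}\label{Eprop}
Let $\fg,\fg'$ be Lie algebras over $k$.
\begin{enumerate}
\item[(i)] The formation of $E(\fg)$ commutes with extension of the ground field.
\item[(ii)] $E(\fg\times\fg')=E(\fg)\times E(\fg')$.
\item[(iii)] If $A$ is an \'etale $k$-algebra and $\fg\otimes A$ is viewed over $k$, then $E(\fg\otimes A)=E(\fg)\otimes A$.
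\item[(iv)] Write $\fg=\fa\times\prod\fg_i$ with $\fa$ abelian and the $\fg_i$ non-abelian and directly indecomposable. Then each $M_i=E(\fg_i)$ is a field, $E(\fg)=\prod M_i$, and $\fg_i$ is the restriction of scalars of a Lie algebra over $M_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since the characteristic is zero, it suffices to prove (i)--(iii) for $C$ in place of $E$. Part (i) holds because the centroid is defined by linear equations. An element $\theta$ of $\Cent(\fg\times\fg')$ agrees on $[\fg,\fg]$ with $\mathrm{pr}_\fg\circ\theta|_\fg\in\Cent(\fg)$, and likewise for $\fg'$; this gives (ii). By (i) and (ii), the natural map $C(\fg)\otimes A\to C(\fg\otimes A)$ becomes bijective over $\bar k$, which gives (iii).

Idempotents of the centroid are the projections onto direct factors. So $\Cent(\fg_i)$ has no non-trivial idempotents, and is a local algebra. Its non-zero semisimple quotient $M_i$ is therefore its residue division algebra, and hence a field. By Wedderburn's principal theorem, $M_i$ lifts to a subfield of $\Cent(\fg_i)$ containing $k$. This makes $\fg_i$ a Lie algebra over $M_i$.
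\end{proof}

\begin{proposition}\label{fertile}
Suppose that $G_K$ has a split maximal torus $T$ that is not central in $G_K^0$. Then there is a homomorphism $E(G)\to K$. In particular, fertility for $K$ implies arability for $K$.
\end{proposition}

\begin{proof}
Put $\fg=\Lie G_K$. Choose a non-trivial weight $\chi$ of $T$ on $\fg$, and $t\in\Lie T$ with $d\chi(t)=1$. For $\theta\in\Cent(\fg)$, the element $\theta t$ centralises $\Lie T$. The connected centraliser of $T$ is the product of $T$ and a unipotent group, so $\theta t=t'+n$ with $t'\in\Lie T$ and $n$ nilpotent and fixed by $T$. For $x$ in the weight space $\fg_\chi\subseteq[\fg,\fg]$ we get
\[
\theta x=\theta[t,x]=[\theta t,x]=d\chi(t')x+[n,x].
\]
So every element of the commutative algebra $C(\fg)$ preserves $\fg_\chi$ and has a single eigenvalue on it, which lies in $K$. This eigenvalue is a homomorphism $C(\fg)\to K$, and it factors through $E(\fg)=E(G)\otimes K$.
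\end{proof}

\begin{examples}\mbox{}
\begin{enumerate}
\item[(i)] If $\Lie G$ has a non-abelian direct factor that stays indecomposable over $\bar\Q$, then $\Q$ is a factor of $E(G)$, and $G$ is arable for all fields. Absolutely simple algebras are of this kind, and so are non-abelian nilpotent algebras with one-dimensional centre. This covers the examples in the introduction.
\item[(ii)] The group $G=\prod_{d\in\{13,17,221\}}\Res_{\Q(\sqrt d)/\Q}\SL(2)$ has $E(G)=\prod_d\Q(\sqrt d)$. It is arable for all fields, since one of $13,17,221$ is a square in each $\Q_p$. So $G$ is rigid over $\Q$, although by Theorem \ref{sharp} no product of fewer of its factors is.
\end{enumerate}
\end{examples}

\subsection*{Rings of scalars}

Let $V,W$ be abelian groups and let $R\subseteq\Hom(V,W)$ be a subgroup. Assume that $RV$ generates $W$ and that no non-zero element of $V$ is killed by all of $R$. Following \cite{Mya}, put
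\[
\cS(R)=\{(\beta,\gamma)\in\End V\times\End W:\ r\beta=\gamma r\in R\text{ for all }r\in R\}.
\]
This is a ring under composition, defined in terms of additive maps only.

\begin{lemma}\label{comm}
An element $(\beta,\gamma)$ of $\cS(R)$ is determined by $\gamma$, and $\cS(R)$ is commutative.
\end{lemma}

\begin{proof}
If $\gamma=0$, then $R$ kills $\beta V$, so $\beta=0$. For a second element $(\beta',\gamma')$ and $r\in R$, we have $\gamma\gamma'r=\gamma r\beta'=(r\beta)\beta'=\gamma'(r\beta)=\gamma'\gamma r$. Hence $\gamma\gamma'=\gamma'\gamma$.
\end{proof}

\begin{nd}\label{PVW}
Let $G$ be a linear algebraic group over $k$ with unipotent radical $U$. By Mostow \cite{Mostow}, $G^0=H\ltimes U$ for a reductive Levi subgroup $H$, unique up to conjugation by $U(k)$. Write $\fg=\fh\ltimes\fu$ for the Lie algebras, $\fz$ for the centre of $\fg$, and $\fs$ for its largest semisimple ideal. The nilradical of $\fg$ is $\fn=\fu+\fz$, because $\fn\cap\fh$ lies in the Lie algebra of the central torus of $H$ and so acts on $\fg$ both nilpotently and semisimply. Put
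\[
V=\fu/(\fu\cap\fz)=\fn/\fz,\qquad W=[\fg,\fu],\qquad P=\text{the image of }\ad\colon\fg\to\Hom(V,W),
\]
and let $\iota\colon W\to V$ be induced by $W\subseteq\fu$. Define
\[
C_U(G)=\{(\beta,\gamma)\in\cS(P):\ \beta\iota=\iota\gamma\}.
\]
This commutative ring contains the multiplications by $k$, so its elements are $k$-linear. It is thus a finite-dimensional $k$-algebra defined by linear equations, and its formation commutes with extension of $k$.
\end{nd}

\begin{lemma}\label{levi}
Let $\fu'\subseteq\fu$ be an ideal of $\fg$. If $h+u$ centralises $\fu'$, with $h\in\fh$ and $u\in\fu$, then so do $h$ and $u$. The centraliser of $\fu$ in $\fg$ is the product of $\fs$ and an abelian algebra.
\end{lemma}

\begin{proof}
The algebra $\fu$ kills the composition factors of the $G^0$-module $\fu'$, hence so does $h$. Since $\fu'$ is a semisimple $H$-module, $h$ kills $\fu'$. In particular, the centraliser of $\fu$ is the product of an ideal of $\fh$ and the centre of $\fu$. It is therefore a reductive ideal of $\fg$. It contains $\fs$, because $[\fs,\fu]\subseteq\fs\cap\fu=0$, and so its derived algebra is $\fs$.
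\end{proof}

\begin{proposition}\label{split}
There is an isomorphism of $k$-algebras $E(\fg)\cong E(\fs)\times C_U(G)_\red$.
\end{proposition}

\begin{proof}
An element $\theta\in\Cent(\fg)$ preserves $\fz$ and $W$. It also preserves $\fn$, since $\theta\fn$ is an ideal and $\ad(\theta x)=\theta\circ\ad x$ is nilpotent for $x\in\fn$. So $\theta$ induces an element of $C_U(G)$, which by Lemma \ref{comm} depends only on $\theta|_W$. We obtain a homomorphism $E(\fg)\to C_U(G)_\red$.

Write $\fg=\fs\times\fg^\flat$, where $\fg^\flat$ is the centraliser of $\fs$. Since $W\subseteq\fg^\flat$, our homomorphism factors through $\lambda\colon E(\fg^\flat)\to C_U(G)_\red$. We show that $\lambda$ is bijective. For this we may assume that $k$ is algebraically closed, so that both sides are spanned by idempotents.

\emph{Injectivity.} The primitive idempotents of $E(\fg^\flat)$ come from the projections onto the non-abelian factors $\fg_i$ in a decomposition of $\fg^\flat$ into indecomposables. Suppose $\lambda$ kills one of them. Its image in $C_U(G)$ is idempotent and nilpotent, hence zero, so $[\fg_i,\fn]=0$. Thus the nilradical of $\fg_i$ is central, which makes $\fg_i$ reductive, hence simple. Then $\fg_i\subseteq\fs$, a contradiction.

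\emph{Surjectivity.} It suffices to lift every idempotent $(\beta,\gamma)\in C_U(G)$ to $\Cent(\fg)$. Taking images and kernels, write $V=V_1\oplus V_2$ and $W=W_1\oplus W_2$. Then $PV_i\subseteq W_i$ and $\iota W_i\subseteq V_i$. Let $\fu_i=W_i\oplus Y_i$, where $Y_i\subseteq\fu$ maps isomorphically onto a complement of $\iota W_i$ in $V_i$. Then $[\fg,\fu_i]\subseteq W_i$, so $\fu_i$ is an ideal, and $\fu_i\cap\fz\subseteq W_i$. As $\fu_1\cap\fu_2$ maps to zero in $V$, it lies in $\fz$, hence in $W_1\cap W_2=0$. Therefore
\[
\fu=\fu_1\oplus\fu_2\oplus\fz_0\quad\text{for some }\fz_0\subseteq\fz.
\]
Let $\fk_1$ be the centraliser of $\fu_2$ in $\fg$, and $\fk_2$ that of $\fu_1$. Given $x\in\fg$, choose $x_1\in\fg$ with $\ad x_1=\gamma\circ\ad x=\ad x\circ\beta$ in $P$. Then $x_1\in\fk_1$ and $x-x_1\in\fk_2$. So $\fg=\fk_1+\fk_2$, and Lemma \ref{levi} gives $\fh=(\fh\cap\fk_1)+(\fh\cap\fk_2)$. Since $\fh$ is reductive, it has ideals $\fh_i\subseteq\fh\cap\fk_i$ with $\fh=\fh_1\oplus\fh_2$. Now
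\[
\fg=(\fh_1+\fu_1)\times(\fh_2+\fu_2+\fz_0)
\]
is a direct product of Lie algebras, and the first projection restricts to $\gamma$ on $W$.
\end{proof}

\section{Divisibility and proof of Theorem \ref{recon}}\label{secrecon}

Put $\A_f=\A_{\Q,f}$. We have $G(\A_{K,f})=(\Res_{K/\Q}G_K)(\A_f)$, and $E(\Res_{K/\Q}G_K)=E(G)\otimes K$ by Proposition \ref{Eprop}(iii). So we may assume that $K=L=\Q$. We use the notation of \ref{PVW} for $G$, and the same with primes for $G'$. We write $\fg_p,\fs_p,\fu_p,V_p,W_p,P_p$ for the base changes to $\Q_p$, and view $G(\Q_p)$ as a subgroup of $G(\A_f)$. Recall that a neighbourhood of $1$ in $G^0(\Q_p)$ is Zariski dense in $G^0$.

\subsection*{Open subgroups}

\begin{proposition}\label{open}
If $G(\A_f)$ and $G'(\A_f)$ have topologically isomorphic open subgroups, then $\fg_p\cong\fg'_p$ for every $p$.
\end{proposition}

\begin{proof}
Write $\A_f=\Q_p\times\A_f^p$. Any continuous homomorphism $h$ from an open subgroup of $G'(\A_f^p)$ to $G(\Q_p)$ has open kernel. Indeed, $h$ maps some open product $\prod_{q\ne p}\Omega_q$ of compact groups into a torsion-free pro-$p$ group. Each $\Omega_q$ is virtually pro-$q$, so its image is finite, hence trivial. The $\Omega_q$ generate a dense subgroup of the product, so $h$ kills the product.

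Let $\phi$ be the given isomorphism. Put $f=\mathrm{pr}_p\circ\phi$ near $1\in G(\Q_p)$, and $f'=\mathrm{pr}_p\circ\phi^{-1}$ near $1\in G'(\Q_p)$. For $g\in G(\Q_p)$ near $1$, the component of $\phi(g)$ away from $p$ is killed by $\mathrm{pr}_p\circ\phi^{-1}$, by the first paragraph. Hence $f'f(g)=g$, and symmetrically $ff'$ is the identity near $1$. Continuous homomorphisms of $p$-adic Lie groups are analytic, so $df$ is an isomorphism of Lie algebras.
\end{proof}

\subsection*{The unipotent radical}

For the rest of the section, let $\phi\colon G(\A_f)\to G'(\A_f)$ be an abstract isomorphism. An element of a group is \emph{divisible} if it has an $n$-th root in that group for all $n\ge1$. Part (i) below is \cite{CK}, Lemma 4.3.

\begin{lemma}\label{div}\mbox{}
\begin{enumerate}
\item[(i)] A divisible element of $\GL(d,M)$, with $M$ a $p$-adic field, is unipotent.
\item[(ii)] $U(\A_f)$ is the largest normal subgroup of $G(\A_f)$ that consists of divisible elements.
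\end{enumerate}
\end{lemma}

\begin{proof}
The finitely many extensions of $M$ of degree at most $d$ generate a $p$-adic field. The eigenvalues of a divisible element are divisible in its multiplicative group, so they equal $1$.

The exponential map shows that $U(\A_f)$ consists of divisible elements. Any normal subgroup with this property projects to a group of unipotent elements of $G(\Q_p)$. The Zariski closure of the projection is unipotent and normalised by $G^0$, so it lies in $U$.
\end{proof}

\begin{lemma}\label{span}
Let $\rho$ be a representation of $G^0$ over $\Q_p$, and let $\Sigma_p\subseteq G^0(\Q_p)$ contain a neighbourhood of $1$. Then the $\Q$-span of $\rho(\Sigma_p)-1$ equals the $\Q_p$-span $R$ of $\rho(G^0(\Q_p))-1$.
\end{lemma}

\begin{proof}
Let $\Omega\subseteq\Sigma_p$ be an open neighbourhood of $1$. The images of the differentials of $\rho-1$ at the points of $\Omega$ span $R$. Indeed, if a linear form $\ell$ on $R$ kills them all, then the regular function $\ell\circ(\rho-1)$ on $G^0$ is constant, hence zero, so $\ell=0$. Consequently, for some $s$, the map $\Omega^s\to R$, $(g_i)\mapsto\sum(\rho(g_i)-1)$, is a submersion at some point. So the $\Q$-span is an open $\Q$-subspace of $R$, and equals $R$.
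\end{proof}

\begin{proposition}\label{unip}
For every $p$, the rings $C_U(G_{\Q_p})$ and $C_{U'}(G'_{\Q_p})$ are isomorphic.
\end{proposition}

\begin{proof}
\emph{Step 1: linearisation.} By Lemma \ref{div}, $\phi$ maps $U(\A_f)$ onto $U'(\A_f)$. By the Mal'cev correspondence between uniquely divisible nilpotent groups and nilpotent Lie algebras over $\Q$ (\cite{Khukhro}, Chapter 10), the map
\[
\psi=\log\circ\phi\circ\exp\colon\ \fu\otimes\A_f\to\fu'\otimes\A_f
\]
is a $\Q$-linear bijection. It satisfies $\psi\circ\Ad(g)=\Ad(\phi(g))\circ\psi$.

Let $m\ge1$ be divisible by the orders of the component groups of $G$ and $G'$. Let $\Sigma\subseteq G^0(\A_f)$ be the set of $m$-th powers in $G(\A_f)$. Its projection $\Sigma_p$ to $G^0(\Q_p)$ is contained in $\Sigma$ and contains a neighbourhood of $1$. Define
\begin{itemize}
\item $\mathbf V$, the quotient of $\fu\otimes\A_f$ by the vectors fixed by $\Ad(\Sigma)$;
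\item $\mathbf W\subseteq\fu\otimes\A_f$, the sum of the images of the maps $\Ad(g)-1$ with $g\in\Sigma$;
\item $\mathbf R\subseteq\Hom(\mathbf V,\mathbf W)$, the $\Q$-span of these maps.
\end{itemize}
Using $\psi$, we identify these three groups, and the natural map $\mathbf W\to\mathbf V$, with their counterparts for $G'$.

The idempotent $e_p\in\A_f$ at $p$ acts on all three. Since $\Sigma_p$ is Zariski dense in the connected group $G^0$, we have $e_p\mathbf V=V_p$ and $e_p\mathbf W=W_p$. By Lemma \ref{span}, $R_p:=e_p\mathbf R$ is the $\Q_p$-span of $\Ad(G^0(\Q_p))-1$. In particular it contains $P_p$.

\emph{Step 2: the primes match.} By Step 1, multiplication by $a\in\Q_p\subseteq\A_f$ is an element $\sigma_p(a)$ of the ring $\cS=\cS(\mathbf R)$, with $\sigma_p(1)=e_p$. In the same way, $G'$ gives elements $\sigma'_q(a)\in\cS$ for $a\in\Q_q$; put $e'_q=\sigma'_q(1)$.

By Lemma \ref{comm}, $\cS$ is commutative, and $e_p\cS$ acts faithfully and $\Q_p$-linearly on $W_p$. So $e_p\cS$ is a finite-dimensional $\Q_p$-algebra, and likewise $e'_q\cS$ is a finite-dimensional $\Q_q$-algebra. If $e_pe'_q\ne0$, a residue field of $e_pe'_q\cS$ is both $p$-adic and $q$-adic, so $p=q$ by Lemma \ref{autocont}. It follows that $e_p(1-e'_p)$ is killed by every $e'_q$, and is therefore zero. By symmetry, $e_p=e'_p$.

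Thus $V_p=V'_p$, $W_p=W'_p$ and $R_p=R'_p$ as abelian groups, compatibly with $\iota$. On $R_p$ we have two structures $\sigma_p,\sigma'_p$ of finite-dimensional $\Q_p$-vector space. They may differ, but they commute, and they agree on $\Q$.

\emph{Step 3: $P_p=P'_p$.} Let $x\in\fg_p$. There is a rational map $c$ from the affine line to $G^0$, defined over $\Q_p$, with $c(0)=1$ and $c'(0)=x/m$. Indeed, $G^0$ is unirational (\cite{Borel}, Theorem 18.2). A dominant rational map from an affine space to $G^0$ is smooth at some rational point; restrict it to a suitable parametrised line through that point, and translate.

The map $f(t)=\Ad(c(t)^m)-1$ takes values in $R_p$ and is rational for the structure $\sigma_p$. So for all but finitely many $t\in\Q$,
\begin{equation}\label{curve}
f(t)=\Bigl(1+\sum_{j\ge1}t^j\sigma_p(a_j)\Bigr)^{-1}\sum_{j\ge1}t^jr_j,
\end{equation}
where the sums are finite, $a_j\in\Q_p$, $r_j\in R_p$ and $r_1=\ad x$. The operators $\sigma_p(a_j)$ are linear for $\sigma'_p$. Hence, letting $t$ act through $\sigma'_p$, the right hand side of \eqref{curve} defines a map $\tilde f$ with values in $R'_p\subseteq\End_{\Q_p}(\fu'_p)$ that is rational for $\sigma'_p$. It is regular at $0$, with value $0$ and derivative $r_1$ there.

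For all but finitely many $t\in\Q$ we have $\tilde f(t)=f(t)=\Ad(g')-1$, where $g'\in G'^0(\Q_p)$ is the $p$-component of $\phi(c(t))^m$. By Zariski density, the rational curve $1+\tilde f$ lies in the image of $G'^0$ in $\GL(\fu'_p)$, which is a closed subgroup. Its derivative $r_1$ lies in the Lie algebra of that subgroup, which is $P'_p$. So $P_p\subseteq P'_p$, and equality holds by symmetry.

The ring $C_U(G_{\Q_p})$ is defined by the additive data $(V_p,W_p,P_p,\iota)$, so the proposition follows.
\end{proof}

\subsection*{The semisimple ideal}

\begin{proposition}\label{ss}
For every $p$, the rings $E(\fs_p)$ and $E(\fs'_p)$ are isomorphic.
\end{proposition}

\begin{proof}
Let $G_1$ be the centraliser of $U$ in $G$. Then $G_1(\A_f)$ is the centraliser of $U(\A_f)$, so $\phi$ maps it onto $G'_1(\A_f)$. Let $m$ be divisible by the orders of the component groups of $G_1$ and $G'_1$. Take the subgroup of $G_1(\A_f)$ generated by $m$-th powers, and let $\Lambda$ be its quotient by its centre. Then $\phi$ induces $\Lambda\cong\Lambda'$.

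Let $S$ be the adjoint group with Lie algebra $\fs$. By Lemma \ref{levi}, $S$ is the quotient of $G_1^0$ by its centre. The $m$-th powers are Zariski dense in $G_1^0$ at each prime, so $\Lambda$ embeds in $S(\A_f)$. Write
\[
S_{\Q_p}=\prod_{i\in I_p}\Res_{M_i/\Q_p}S_i
\]
with $S_i$ absolutely simple and adjoint over a $p$-adic field $M_i$. Then $E(\fs_p)=\prod_{i\in I_p}M_i$. For $i\in I=\bigsqcup_pI_p$, put $\Lambda_i=\Lambda\cap S_i(M_i)$. This group is open in $S_i(M_i)$. It contains all unipotent elements of $S_i(M_i)$, because they are images of elements $\exp(x/m)^m$ with $x\in\fs_p$ nilpotent.

Let $N$ be a normal subgroup of $\Lambda$. Its projection to $S_i(M_i)$ is normalised by the Zariski dense group $\Lambda_i$, so it is trivial or Zariski dense. Hence the centraliser of $N$ consists of those elements of $\Lambda$ whose $i$-th component is trivial whenever the $i$-th projection of $N$ is non-trivial. So the $\Lambda_i$ are precisely the minimal non-trivial groups among the centralisers of normal subgroups. Therefore $\phi$ induces a bijection $i\mapsto i'$ from $I$ to $I'$, and isomorphisms $\Lambda_i\cong\Lambda'_{i'}$. By Lemma \ref{autocont}, it remains to show that $M_i\cong M'_{i'}$.

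By Lemma \ref{div}(i), the divisible elements of $\Lambda_i$ are exactly the unipotent elements of $S_i(M_i)$. The group $S_i(M_i)^+$ that they generate is trivial if $S_i$ is anisotropic, and Zariski dense otherwise. So $S_i$ and $S'_{i'}$ are both isotropic or both anisotropic.

In the isotropic case we use \cite{BT}, Th\'eor\`eme 8.1: for absolutely simple adjoint groups over infinite fields, a homomorphism $S_i(M_i)^+\to S'_{i'}(M'_{i'})$ with Zariski dense image is induced by a field homomorphism $M_i\to M'_{i'}$ and an isogeny. We obtain field homomorphisms in both directions. They are $\Q_p$-linear by Lemma \ref{autocont}, hence bijective.

In the anisotropic case, $\Lambda_i$ and $\Lambda'_{i'}$ are infinite compact analytic groups over $\Q_p$ and $\Q_q$, say (\cite{PR}, Theorem 3.1). In such groups all subgroups of finite index are open (\cite{DDMS}, Theorem 1.17 and Corollary 8.34). So the isomorphism is a homeomorphism. Hence $p=q$, and the two Lie algebras over $\Q_p$ are isomorphic. Their centroids are $M_i$ and $M'_{i'}$.
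\end{proof}

\begin{proof}[Proof of Theorem \ref{recon}]
For open subgroups, apply Proposition \ref{open}. For an abstract isomorphism, Propositions \ref{split}, \ref{unip} and \ref{ss} give a ring isomorphism $E(\fg_p)\cong E(\fg'_p)$, which is $\Q_p$-linear by Lemma \ref{autocont}. In both cases, $E(\fg_p)=E(G)\otimes\Q_p$ by Proposition \ref{Eprop}(i). The local isomorphisms preserve maximal orders, so they combine to an isomorphism over $\A_f$.
\end{proof}

\section{Hecke algebras and proof of Theorem \ref{main}}\label{secmain}

\begin{proof}[Proof of Theorem \ref{main}]
Condition (i) gives a topological ring isomorphism $\A_{K,f}\cong\A_{L,f}$, hence (ii). Clearly (ii) implies (iii) and (iv). If (iii) or (iv) holds, then Theorem \ref{recon} gives
\[
(E(G)\otimes\Q_p)\otimes_{\Q_p}(K\otimes\Q_p)\cong(E(G)\otimes\Q_p)\otimes_{\Q_p}(L\otimes\Q_p)
\]
for all $p$. Arability for $K$ and $L$ is the hypothesis of Lemma \ref{cancel}. So $K\otimes\Q_p\cong L\otimes\Q_p$ for all $p$, which is (i).

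The equivalence of (ii) and (v) holds for every $G$, by the argument of \cite{CK}, Section 6. A topological isomorphism preserves Haar measure up to a constant, so after rescaling it gives (v). Conversely, a Hecke algebra is dense in the corresponding $L^1$-algebra, so an isomorphism as in (v) extends to these. By Wendel's theorem \cite{Wendel}, locally compact groups with isometrically isomorphic $L^1$-algebras are topologically isomorphic.

The statement on Galois extensions follows from \ref{not}.
\end{proof}

\section{Proofs of Theorems \ref{sharp} and \ref{dichotomy}}\label{secsharp}

In this section, we feed suitable local data into Proposition \ref{global}. The fields $K_1,K_2$ that it produces have isomorphic adele rings away from $v$. So to compare their adelic point groups, it suffices to compare the groups $G(K_i\otimes_FF_v)$.

\subsection*{Groups that are not arable}

\begin{lemma}\label{centre}
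Over a field of characteristic zero:
\begin{enumerate}
\item[(i)] connected linear algebraic groups with unipotent centre are isomorphic if their Lie algebras are;
\item[(ii)] every linear algebraic group has the same Lie algebra as the product of a torus and a connected group with unipotent centre.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For such a group $G=H\ltimes U$, the algebra $\fu$ is the nilradical of $\fg$, and $\Ad G$ is the connected subgroup of $\GL(\fg)$ with Lie algebra $\ad\fg$. The group $H$ maps isomorphically onto a Levi subgroup of $\Ad G$. As Levi subgroups are conjugate, $G\cong\bar H\ltimes\exp(\fu)$ for any Levi subgroup $\bar H$ of $\Ad G$. This description involves only $\fg$.

(ii) Let $Z\subseteq H$ be the part of multiplicative type of the centre of $G^0$. The centre of $H/Z$ is the image of that of $H$, so a central semisimple element of $G^0/Z=(H/Z)\ltimes U$ lifts to an element of $Z$. Hence $G^0/Z$ has unipotent centre. Since $\Lie Z$ has a complementary ideal in $\fh$, the group $Z^0\times G^0/Z$ has Lie algebra $\fg$.
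\end{proof}

For commutative groups we use integral permutation modules, as Prasad \cite{Prasad} does for idele groups. We need two known facts about a finite group $\Gamma$.
\begin{itemize}
\item (Conlon; see \cite{Suth}, Proposition 3.1.) Call a group \emph{$\ell$-cyclic} if it has a normal $\ell$-subgroup with cyclic quotient. If every $\ell$-cyclic subgroup of $\Gamma$ has equally many fixed points on the transitive $\Gamma$-sets $X_1$ and $X_2$, then $\Z_\ell[X_1]\cong\Z_\ell[X_2]$ as $\Gamma$-modules.
\item (Jacobinski \cite{Jac}.) If two $\Z[\Gamma]$-lattices are isomorphic over $\Z_\ell$ for every prime $\ell$, then their $r$-fold direct sums are isomorphic for some $r\ge1$.
\end{itemize}

\begin{proposition}\label{counter}
Suppose that $G$ is not arable for $F$. There are number fields $K_1,K_2\supseteq F$ with $\A_{K_1}\not\cong\A_{K_2}$ such that $G(\A_{K_1,f})$ and $G(\A_{K_2,f})$ have topologically isomorphic open subgroups. If $G_F$ is a direct product as in Theorem \ref{sharp}, then the two groups are themselves topologically isomorphic.
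\end{proposition}

\begin{proof}
Choose a place $v\mid p$ of $F$ such that $E(G)$ does not map to $k=F_v$. Let $N/k$ be a finite Galois extension that splits $E(G)$ and contains the $6p$-th roots of all elements of $k(\mu_{6p})$. By Kummer theory, $D=\Gal(N/k)$ has $(\Z/p)^3$ and $(\Z/6)^2$ as subquotients. So $D$ is not metacyclic, and it is not $\ell$-cyclic for any $\ell$.

Apply Lemma \ref{triple} to $D$. By the two facts above, $\Z[X_1]^r\cong\Z[X_2]^r$ as $\Sym_n$-modules, for some $r\ge1$. Apply Proposition \ref{global} with $k_1=\dots=k_r=k$ and all $\varphi_j$ given by $\rho_1$. Then $A_i=K_i\otimes_Fk$ corresponds to $r$ copies of $X_i$, with $D$ acting through $\rho_1$.

By Lemma \ref{triple}(ii), $k$ is a factor of $A_1$ but not of $A_2$. So $K_1$ and $K_2$ have different numbers of places above $p$ of local degree $[k:\Q_p]$, and $\A_{K_1}\not\cong\A_{K_2}$.

By Lemma \ref{triple}(i), $X_1$ and $X_2$ are isomorphic as sets with an action of any given proper subgroup of $D$. Hence $M\otimes_kA_1\cong M\otimes_kA_2$ as $M$-algebras whenever $k\subsetneq M\subseteq N$. Decompose $\fg=\Lie G_k$ as $\fa\times\prod\fg_j$ according to Proposition \ref{Eprop}(iv). Each field $M_j$ embeds in $N$ and differs from $k$. Since $\fg_j\otimes_kA_i=\fg_j\otimes_{M_j}(M_j\otimes_kA_i)$ and $\dim A_1=\dim A_2$, we get
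\begin{equation}\label{lieiso}
\fg\otimes_kA_1\cong\fg\otimes_kA_2
\end{equation}
as Lie algebras over $k$. So the $p$-adic Lie groups $G(A_1)$ and $G(A_2)$ have isomorphic open subgroups. This proves the first claim.

For the second claim, we treat each direct factor $Y$ of $G_k$ separately. By Proposition \ref{Eprop}(ii), the proof of \eqref{lieiso} applies to $\Lie Y$. If $Y$ is simply connected semisimple, or connected with unipotent centre, then so are the groups $\Res_{A_i/k}Y_{A_i}$. They have isomorphic Lie algebras, so they are isomorphic (by Lemma \ref{centre} in the second case). Taking $k$-points gives $Y(A_1)\cong Y(A_2)$. If $Y$ is commutative, the same conclusion follows from the identity of topological groups
\[
Y(A_i)=\Hom_{\Z[D]}(\Z[X_i]^r,Y(N)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Arability depends only on the Lie algebra, and passes from $F$ to its extensions. So (a) implies (b), (c) and (d), by Theorem \ref{main}.

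Suppose that (a) fails. Then (b) fails by Proposition \ref{counter}, and (c) fails by the same proposition applied to the group in Lemma \ref{centre}(ii). If $G_F$ is a direct product of the stated kind, then (d) fails too. Finally, suppose that $G_F$ is connected with a split maximal torus $T$. By Proposition \ref{fertile}, $T$ is central. So $G_F$ is the product of $T$ and a unipotent group, and we are in the previous case.
\end{proof}

\subsection*{Groups with commutative identity component}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
If $G^0$ is not commutative, then $E(G)\ne0$. The group $G$ is arable for every field factor of $E(G)$, hence rigid over it.

Now let $G^0$ be commutative and let $F$ be any number field. We show that $G$ is not rigid over $F$; for this we may enlarge $F$. There is a finite subgroup $\Delta\subseteq G(\bar\Q)$ that meets every component (\cite{BS}, Lemme 5.11). We may assume that $\Delta\subseteq G(F)$ and that $G_F^0=T\times U$, with $T$ a split torus and $U$ a vector group. Choose a prime $p\equiv1\bmod9$ and a place $v$ of $F$ with $F_v=\Q_p$.

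\emph{Step 1: if $M,M'\subseteq\bar\Q_p$ have the same finite degree over $\Q_p$ and the same roots of unity, then $G(M)\cong G(M')$.} We have $G(M)=G^0(M)\Delta$ and
\[
G^0(M)=(X_*(T)\otimes_\Z M^*)\times(U(\Q_p)\otimes_{\Q_p}M),
\]
where $\Delta$ acts on the left hand tensor factors. Since $M^*\cong\Z\times\mu(M)\times\Z_p^{[M:\Q_p]}$, there is a topological isomorphism $M^*\cong M'^*$ fixing the roots of unity. Together with a $\Q_p$-linear isomorphism $M\cong M'$, it induces a $\Delta$-equivariant isomorphism $G^0(M)\cong G^0(M')$. This fixes $\Delta\cap G^0$, which consists of torsion points of $T$. So it extends, by the identity on $\Delta$, to a topological isomorphism $G(M)\cong G(M')$.

\emph{Step 2: the fields.} Let $N$ be the maximal abelian extension of exponent $p$ of the unramified quadratic extension of $\Q_p$. By local class field theory, $D=\Gal(N/\Q_p)$ contains $(\Z/p)^3$ with index $2$, so it is not metacyclic. Apply Lemma \ref{triple}. Let $A_{ij}$ be the \'etale $\Q_p$-algebra given by $X_i$, with $D$ acting through $\rho_j$, and put $c_j=|X_j^{D_j}|>0$. Then
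\begin{equation}\label{match}
A_{11}^{c_2}\times A_{12}^{c_1}\cong A_{21}^{c_2}\times A_{22}^{c_1}.
\end{equation}
Indeed, every proper subgroup of $D$ has equally many fixed points on the two corresponding sets, and $D$ has $c_1c_2$ fixed points on each.

Let $k_1=\Q_p(\sqrt[3]{p})$ and $k_2=\Q_p(\sqrt[3]{up})$, where $u$ is a unit that is not a cube. By Kummer theory, $k_1\not\cong k_2$. Apply Proposition \ref{global} to $c_2$ copies of $k_1$ with the homomorphism given by $\rho_1$, and $c_1$ copies of $k_2$ with that given by $\rho_2$. We obtain $K_1,K_2$ with
\[
B_i:=K_i\otimes_FF_v\cong(A_{i1}\otimes k_1)^{c_2}\times(A_{i2}\otimes k_2)^{c_1}.
\]
For a subfield $M\subseteq N$, the algebra $M\otimes k_j$ is a totally ramified cubic extension of $M$, because $3\nmid|D|$. Its degree over $\Q_p$ is not divisible by $9$, hence not by $p-1$. So it contains no primitive $p$-th root of unity, and has the same roots of unity as $M$. By Step 1, $G(M\otimes k_1)\cong G(M\otimes k_2)$. Now \eqref{match} gives $G(B_1)\cong G(B_2)$, and so $G(\A_{K_1,f})\cong G(\A_{K_2,f})$.

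On the other hand, Lemma \ref{triple}(ii) shows that $k_1$ is a factor of $B_1$, whereas all cubic factors of $B_2$ are isomorphic to $k_2$. So $K_1$ and $K_2$ have different numbers of completions isomorphic to $k_1$, and $\A_{K_1}\not\cong\A_{K_2}$.
\end{proof}

\begin{remark}
Theorems \ref{sharp} and \ref{dichotomy} remain true if rigidity is defined with the full adelic groups $G(\A_K)$. Indeed, $G(\A_{K,f})$ is open in the quotient of $G(\A_K)$ by its identity component, so an isomorphism of full adelic groups gives condition (iv) of Theorem \ref{main}. In the other direction, the fields from Proposition \ref{global} agree at the archimedean places.
\end{remark}

\section{Rigidity and isogeny}\label{isog}

In this section, we show that a connected group can be rigid without being arable. Let $E$ be the cubic subfield of $\Q(\zeta_{61})$. The prime $3$ splits completely in $E$, since $3\equiv5^3\bmod61$. Put
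\[
G=(\G_m\times\Res_{E/\Q}\G_m)\ltimes\Res_{E/\Q}\G_a,\qquad (a,b)\cdot x=ab^3x.
\]
The map $(a,b,x)\mapsto(a,ab^3,x)$ is an isogeny onto $G'=\G_m\times\Res_{E/\Q}(\G_m\ltimes\G_a)$. We have $E(G)=E(G')=E$, so neither group is arable for $\Q$. The second factor of $G'$ has trivial centre, so $G'$ is not rigid over $\Q$, by Theorem \ref{sharp}.

\begin{lemma}\label{cubic}
Let $M$ be a $p$-adic field with $p\ne3$, and let $A,B$ be the fixed fields of automorphisms $\sigma,\tau$ of order $3$. If $A^*M^{*3}=B^*M^{*3}$, then $A\cong B$.
\end{lemma}

\begin{proof}
We show that $\langle\sigma\rangle$ and $\langle\tau\rangle$ are conjugate in the finite group $\Aut M$. Let $I$ be its inertia subgroup. Let $\vartheta$ be the tame character of $I$, which sends $\eta$ to the residue of $\eta(\pi)/\pi$ for any uniformiser $\pi$. Its kernel is a $p$-group, so the Sylow $3$-subgroups of $I$ are cyclic.

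The extension $M/A$ is ramified if and only if all valuations of elements of $A^*M^{*3}$ are divisible by $3$. So $M/A$ and $M/B$ are both ramified or both unramified. In the first case $\sigma,\tau\in I$, and Sylow's theorem applies.

In the second case, after changing generators, $\sigma$ and $\tau$ both induce the $q$-th power map on the residue field $\mathbf F_{q^3}$. Then $\eta=\tau\sigma^{-1}\in I$. Write a uniformiser of $A$ as $\pi=by^3$ with $b\in B^*$. Since $B$ contains a uniformiser of $M$, we may take $y$ to be a unit. Then $\vartheta(\eta)$ is the residue of $\tau(\pi)/\pi$, which is $\bar y^{\,3(q-1)}$. The order of $\bar y^{\,q-1}$ divides $q^2+q+1$, which is never divisible by $9$. So $\vartheta(\eta)$ has order prime to $3$. The elements of $I$ with this property form a normal subgroup $I'$ of $\Aut M$, of order prime to $3$. Now $\langle\sigma\rangle$ and $\langle\tau\rangle$ are Sylow $3$-subgroups of $I'\langle\sigma\rangle$, hence conjugate.
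\end{proof}

\begin{proposition}\label{rigidex}
If $G(\A_{K,f})\cong G(\A_{L,f})$ as abstract groups, then $\A_K\cong\A_L$. In particular, $G$ is rigid over $\Q$.
\end{proposition}

\begin{proof}
Put $\mathbf B=\A_{K,f}\otimes E$. By Lemma \ref{div}, the group $G(\A_{K,f})$ determines its subgroup $(\mathbf B,+)$. It also determines the image $\Gamma=\A_{K,f}^*\mathbf B^{*3}$ of its conjugation action in $\End(\mathbf B,+)$. Every finite adele is a sum of two finite ideles, and $6y=(y+1)^3-2y^3+(y-1)^3$ for $y\in E$. So the $\Q$-span of $\Gamma$ is the ring $\mathbf B$, acting by multiplication. Its primitive idempotents give the local factors $M_w$ of $\mathbf B$, with their normalised valuations $\mathrm{ord}_w$.

Two distinct factors $w,w'$ lie above the same place of $K$ if and only if $\mathrm{ord}_w$ and $\mathrm{ord}_{w'}$ induce the same non-zero map $\Gamma\to\Z/3$. So we recover, with multiplicities, the completions $K_\p$ for which $K_\p\otimes E\cong K_\p^3$.

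The remaining places $\p$ correspond bijectively to the remaining factors $M_w$. For these, $M_w/K_\p$ is cyclic cubic, and $\p\nmid3$ because $3$ splits in $E$. The projection of $\Gamma$ to $M_w^*$ is $K_\p^*M_w^{*3}$, which determines $K_\p$ up to isomorphism by Lemma \ref{cubic}. So the abstract group determines all non-archimedean completions of $K$, with multiplicities.
\end{proof}

\section{Discussion}

We end with what the results above leave open.
\begin{enumerate}
\item Theorem \ref{dichotomy} classifies the groups that are rigid over some number field, and Theorem \ref{sharp} classifies the Lie algebras that guarantee rigidity over a given one. Which non-arable groups are nevertheless rigid over a given field? In Proposition \ref{rigidex}, the information missing from the Lie algebra is supplied by the image of $G(K_\p)$ in the points of the adjoint group. We have no general criterion of this kind.
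\item Proposition \ref{open} does not use linearity, so the equivalence of (i), (ii) and (iv) in Theorem \ref{main} holds for all algebraic groups whose Lie algebra satisfies Definition \ref{defarable}. This says nothing about abelian varieties.
\item Is there an analogue of $E(G)$ for global function fields? Both divisibility and the passage to Lie algebras rely on characteristic zero.
\end{enumerate}

\end{document}
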